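# A short proof of the Ron-Zewi–Sudan bound for testing generalized Reed-Muller codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $q$ be a power of a prime $p$. Ron-Zewi and Sudan showed that the property of being an $n$-variate polynomial of total degree at most $d$ over $\mathbb{F}_q$ has a local tester making at most $3q^4\cdot(2^{p-1}+p-1)^{(d+1)/(q(p-1))}\cdot q^{(d+1)/q}$ queries. We give a short, self-contained proof of this theorem. It rests on two observations. First, the sum of all monomials of degree $q-p$ in $p$ variables vanishes at every point whose coordinates are distinct and non-zero. Second, powers of $p$ taken in decreasing order fill bins of size $q-q/p$ with no waste.

The proof also gives a sharper bound, with $q^2$ in place of $3q^4$ and $\binom{p+1}{2}$ in place of $2^{p-1}+p-1$. The same bound holds for the spanning weight of the dual code.

# 1 Introduction

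In this note we reprove the main theorem of Ron-Zewi and Sudan [RZS13] on the query complexity of testing Reed-Muller codes over general fields. We first state the result, and then explain where the proof becomes simpler.

Throughout, $q$ is a power of a prime $p$, and $d\ge 0$ and $n\geq 1$ are integers. We identify a function $\mathbb{F}_q^n\to\mathbb{F}_q$ with the unique polynomial of degree less than $q$ in each variable that computes it. The Reed-Muller code $\mathrm{RM}[n,d,q]$ consists of the functions of total degree at most $d$.

## 1.1 Testing Reed-Muller codes

Write $\delta(f,g)$ for the fraction of points on which $f$ and $g$ differ, and $\delta(f)$ for the distance from $f$ to the nearest member of $\mathrm{RM}[n,d,q]$. A *$(k,\epsilon)$-tester* reads at most $k$ values of $f$, always accepts codewords, and rejects every $f$ with probability at least $\epsilon\,\delta(f)$.

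The classical tester reads $f$ on a random affine subspace of dimension $\lceil (d+1)/(q-q/p)\rceil$. It was analyzed by Alon et al. [AKK+05] for $q=2$, by Jutla et al. [JPRZ09] for prime $q$, and by Kaufman and Ron [KR06] in general. The distance of the dual code gives a lower bound of roughly $q^{(d+1)/(q-1)}$ queries, which leaves a polynomial gap when $q$ is not prime. Ron-Zewi and Sudan narrowed this gap by reading only a sparse subset of the subspace. Minzer and Zheng [MZ23] later gave an optimal analysis of the rejection probability for a tester built from the same sparse constraint. Our concern here is the original theorem, which we prove in the following form.

**Theorem 1.1** (Main). *For all $n,d,q$, the code $\mathrm{RM}[n,d,q]$ has a $(k,1/(3k^2))$-tester with*

$$k\ \le\ q^2\cdot\binom{p+1}{2}^{d/(q(p-1))}\cdot q^{d/q}.\tag{1}$$

*In particular, $k\le 3q^4\cdot(2^{p-1}+p-1)^{(d+1)/(q(p-1))}\cdot q^{(d+1)/q}\le 3q^4\cdot(3q)^{(d+1)/q}$.*

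The last sentence is the bound of [RZS13, Theorem 1.1]. It follows from (1) because the binomial theorem gives

$$\binom{p+1}{2}=(p-1)+\left[1+(p-1)+\binom{p-1}{2}\right]\le (p-1)+2^{p-1}\le 3^{p-1}.$$

The first inequality is strict for $p\ge5$. Moreover, the constant $\binom{p+1}{2}^{1/(p-1)}$ that multiplies $q$ in the base of the exponential tends to $1$ as $p$ grows, whereas the constant in [RZS13] stays above $2$.

## 1.2 Spanning weight

The *spanning weight* of a linear code is the least integer such that the codewords of at most that Hamming weight span the code. As in [RZS13], the tester bounds this quantity for the dual code.

**Corollary 1.2.** *The spanning weight of the dual of $\mathrm{RM}[n,d,q]$ is at most the right-hand side of (1).*

## 1.3 Techniques and relation to earlier work

We keep the plan of [RZS13]: reduce to certain "canonical" monomials, and detect them with a product of sparse $p$-variate polynomials on disjoint blocks of variables. Both halves of the plan are carried out differently.

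**The sparse polynomial.** The polynomial in [RZS13], also used in [MZ23], is an iterated derivative of $x^{q-1}$ divided by the product of the directions. One has to show that the quotient is a polynomial, that it is sparse, and (by Kummer's theorem) that one particular coefficient is non-zero. We use instead the sum $h$ of *all* monomials of degree $q-p$ in $p$ variables. Every coefficient is $1$, so only sparsity needs a proof.

For $p=2$ the two polynomials coincide, and the expanded form appears in [MZ23]. For $p\geq 3$ we have not seen $h$ used in testing. We claim no novelty for its vanishing property, which reflects the classical fact that $h$ is a divided difference of $x^{q-1}$. Zeros of such polynomials with distinct coordinates are studied in connection with Reed-Solomon codes [CMP12, ZW20].

**The canonical monomials.** Canonical monomials go back to [KR06, HSS13]. In [RZS13] they are reached by passing to the "border" of the code and then moving degree between variables one step at a time, using Lucas's theorem and the structure theory of affine-invariant properties. A similar shifting argument is used in [MZ24]. We instead give each base-$p$ unit of each exponent its own variable, as in classical polarization, and regroup these variables in a single sorted pass. The averaging step in between is the monomial extraction idea of Kaufman and Sudan [KS07].

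This argument applies directly to every function of degree greater than $d$, so borders are not needed. Following [MZ23], we also read the last few coordinates in full. One set of queries then handles all canonical monomials, and no operations for combining constraints are needed.

Like [RZS13], we pass from a characterization to a tester by a general theorem of [KS07]. We include its short proof, so that the note relies on no outside result.

**Organization.** Section 2 restates the problem as the search for a small set of query points. Section 3 proves the two lemmas that correspond to the observations in the abstract, and Section 4 combines them. Appendix A contains the Kaufman–Sudan argument.

# 2 Background and restatement of the problem

## 2.1 Characterizing sets

For $S\subseteq\mathbb{F}_q^t$, let $V_S$ be the vector space of functions $\mathbb{F}_q^t\to\mathbb{F}_q$ that agree on $S$ with some polynomial of degree at most $d$. The *$S$-test* picks a uniformly random affine map $T:\mathbb{F}_q^t\to\mathbb{F}_q^n$, reads $f$ on $T(S)$, and accepts if $f\circ T\in V_S$. Affine maps need not be injective, so $t$ may exceed $n$. The test always accepts codewords, since composing with $T$ does not raise the degree.

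**Definition 2.1** (Characterizing set). The set $S$ *characterizes degree $d$* if, for every $n$ and every $f:\mathbb{F}_q^n\to\mathbb{F}_q$ of degree greater than $d$, some affine map $T:\mathbb{F}_q^t\to\mathbb{F}_q^n$ has $f\circ T\notin V_S$.

This is a single-orbit characterization in the sense of [KS07], described by its query set. Their testing theorem takes the following form, proved in Appendix A.

**Theorem 2.2** (cf. [KS07, Lemma 2.9]). *If $S$ characterizes degree $d$ and $|S|=k$, then the $S$-test is a $(k,1/(3k^2))$-tester for $\mathrm{RM}[n,d,q]$, for every $n$.*

Theorem 1.1 therefore reduces to the next statement.

**Theorem 2.3.** *For all $d$ and $q$, degree $d$ is characterized by a set $S$ with $|S|\le q^2\cdot\binom{p+1}{2}^{d/(q(p-1))}\cdot q^{d/q}$.*

Corollary 1.2 follows as well. For each $T$, the condition $f\circ T\in V_S$ is a system of homogeneous linear equations, each involving at most $|S|$ values of $f$. Together these equations define $\mathrm{RM}[n,d,q]$, so they span its dual.

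## 2.2 Coefficients as sums

For an exponent vector $c=(c_1,\dots,c_N)$, write $x^c=\prod_j x_j^{c_j}$ and $|c|=\sum_j c_j$, and let $c^*=(q-1-c_1,\dots,q-1-c_N)$. We take $0^0=1$. The following standard formula will be used twice.

**Fact 2.4.** *Let $g:\mathbb{F}_q^N\to\mathbb{F}_q$ and $c\in\{1,\dots,q-1\}^N$. The coefficient of $x^c$ in $g$ equals $(-1)^N\sum_{u\in\mathbb{F}_q^N}u^{c^*}g(u)$.*

*Proof.* By linearity we may take $g=x^b$ with $0\le b_j\le q-1$. The sum is then $\prod_j\sum_{\beta\in\mathbb{F}_q}\beta^{\,q-1-c_j+b_j}$. A power sum over $\mathbb{F}_q$ equals $-1$ if the exponent is a positive multiple of $q-1$, and $0$ otherwise. Here the exponents are less than $2(q-1)$, so the $j$-th factor is $-1$ if $b_j=c_j$ and $0$ otherwise. $\square$

# 3 Canonical monomials and a symmetric constraint

For the rest of the proof we set

$$w=q-q/p,\qquad t=\lfloor d/w\rfloor+1,\qquad\text{so that}\qquad (t-1)w\le d<tw.$$

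## 3.1 Reaching a canonical monomial

**Definition 3.1** (Canonical monomials). A monomial in $y_1,\dots,y_t$ is *canonical* if it has degree greater than $d$ and is of the form $y_1^w\cdots y_{t-1}^w\,y_t^e$ with $1\le e\le w$.

**Lemma 3.2.** *If $f:\mathbb{F}_q^n\to\mathbb{F}_q$ has degree greater than $d$, then some canonical monomial is a linear combination of functions $f\circ T$ with $T:\mathbb{F}_q^t\to\mathbb{F}_q^n$ affine.*

*Proof.* Fix a monomial $x^a$ of $f$ with $|a|>d$. Using base $p$, write each $a_i$ as a sum of powers of $p$, with each power used fewer than $p$ times. These powers are at most $q/p$. List the summands of all the $a_i$ together as $c_1\ge\dots\ge c_N$, and let $i(j)$ be the index of the exponent that $c_j$ came from. Thus $x^a=\prod_j x_{i(j)}^{c_j}$.

*Splitting.* Let $G(z_1,\dots,z_N)$ be obtained from $f$ by substituting $x_i=\sum_{j:\,i(j)=i}z_j$, where an empty sum is $0$. Each $z_j$ has degree less than $q$ in the result. We claim that the coefficient $\gamma$ of $z^c$ in $G$ is non-zero.

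The substitution turns $x^b$ into monomials that have degree $b_i$ in the group $\{z_j: i(j)=i\}$ for every $i$. So only $x^a$ can contribute to $z^c$. Since each $c_j$ is a power of $p$, the monomial $x^a$ turns into

$$\prod_{j=1}^N\ \sum_{l:\,i(l)=i(j)} z_l^{\,c_j}.$$

There are $N$ factors, and $z^c$ involves all $N$ variables, so to obtain $z^c$ each factor must supply a different variable. Hence the coefficient of $z^c$ in this product is the number of permutations of $\{1,\dots,N\}$ that preserve the label $(i(j),c_j)$. Each label occurs fewer than $p$ times, so this number is a product of factorials not divisible by $p$. This proves the claim.

*Isolating.* For fixed $z$, Fact 2.4 applied to $u\mapsto G(u_1z_1,\dots,u_Nz_N)$ gives

$$\gamma\, z^c=(-1)^N\sum_{u\in\mathbb{F}_q^N}u^{c^*}\,G(u_1z_1,\dots,u_Nz_N).\tag{2}$$

*Packing.* Let $\sigma_j=c_1+\dots+c_j$, with $\sigma_0=0$. The number $c_j$ divides both $w$ and $\sigma_{j-1}$, so no multiple of $w$ lies strictly between $\sigma_{j-1}$ and $\sigma_j$. In other words, if we put $c_1,c_2,\dots$ in order into bins of size $w$, each bin is filled exactly before the next is opened. Substitute $z_j=y_\nu$ if $c_j$ lands in bin number $\nu\le t$, and $z_j=1$ if it lands in a later bin.

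Since $\sigma_N=|a|>d\ge(t-1)w$, this turns $z^c$ into a monomial $y_1^w\cdots y_{t-1}^w y_t^e$ with $1\le e\le w$. Its degree is $\min(|a|,tw)>d$, so it is canonical. The same substitution turns each $G(u_1z_1,\dots,u_Nz_N)$ into a function $f\circ T$ with $T$ affine. Dividing (2) by $\gamma$ finishes the proof. $\square$

## 3.2 A sparse polynomial containing every monomial of degree $q-p$

Define

$$h(x_1,\dots,x_p)=\sum_{|b|=q-p}x^b,\qquad B=\{x\in\mathbb{F}_q^p:\ \text{some coordinate is zero, or two coordinates are equal}\}.$$

The set $B$ is a union of $p+\binom p2=\binom{p+1}{2}$ hyperplanes, so $|B|\le\binom{p+1}{2}q^{p-1}$.

**Lemma 3.3.** *The polynomial $h$ vanishes on $\mathbb{F}_q^p\setminus B$.*

*Proof.* Let $x_1,\dots,x_p$ be distinct and non-zero. Since $1-Z^{q-1}=\prod_{\beta\in\mathbb{F}_q\setminus\{0\}}(1-\beta Z)$, the power series

$$\frac{1-Z^{q-1}}{\prod_{i=1}^p(1-x_iZ)}=(1-Z^{q-1})\sum_{b_1,\dots,b_p\ge0} x^bZ^{|b|}$$

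is a polynomial in $Z$ of degree $q-1-p$. Its coefficient of $Z^{q-p}$ is therefore zero. On the right-hand side this coefficient is $h(x)$, because $q-p<q-1$. $\square$

# 4 Proof of Theorem 2.3

Write $t-1=mp+r$ with $0\le r<p$, and let

$$S=B^m\times\mathbb{F}_q^{\,r+1}\subseteq\mathbb{F}_q^t .$$

We first show that $S$ detects every canonical monomial, and then finish by counting.

**Lemma 4.1.** *No canonical monomial belongs to $V_S$.*

*Proof.* Let $y^a$ be canonical, so that $a=(w,\dots,w,e)$ and $|a|>d$. Put

$$H(y)=\prod_{i=0}^{m-1}h(y_{ip+1},\dots,y_{ip+p})\cdot\prod_{j=mp+1}^{t}y_j^{\,q-1-a_j}.$$

By Lemma 3.3, $H$ vanishes outside $S$.

Expanded, $H$ is a sum of distinct monomials of the same total degree, each with coefficient $1$ and with all exponents at most $q-2$. One of them is $y^{a^*}$, because $h$ contains $(x_1\cdots x_p)^{q/p-1}$ and $q/p-1=q-1-w$. Thus $H=\sum_{c\in E}y^{c^*}$ for a set $E\subseteq\{1,\dots,q-1\}^t$ such that $a\in E$ and $|c|=|a|$ for all $c\in E$. By Fact 2.4, every $g:\mathbb{F}_q^t\to\mathbb{F}_q$ satisfies

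$$(-1)^t\sum_{y\in S}H(y)g(y)=\sum_{c\in E}\big(\text{coefficient of }y^c\text{ in }g\big).$$

The right-hand side is $0$ if $g$ has degree at most $d$, and is $1$ if $g=y^a$. The left-hand side depends only on the values of $g$ on $S$. So $y^a$ agrees on $S$ with no polynomial of degree at most $d$. $\square$

*Proof of Theorem 2.3.* Let $f$ have degree greater than $d$. If every $f\circ T$ were in the vector space $V_S$, then by Lemma 3.2 so would be some canonical monomial, contrary to Lemma 4.1. Hence $S$ characterizes degree $d$.

The bound on $|B|$ gives

$$|S|\le\binom{p+1}{2}^{m}q^{\,m(p-1)+r+1}.$$

From $d\ge(mp+r)\,w$ and $w=q(p-1)/p$ we get

$$m\le\frac{d}{q(p-1)}\qquad\text{and}\qquad \frac dq\ \ge\ m(p-1)+r-\frac rp\ >\ m(p-1)+r-1 .$$

Therefore $|S|\le\binom{p+1}{2}^{d/(q(p-1))}\,q^{\,d/q+2}$, as claimed. $\square$

# Appendix A. Proof of Theorem 2.2

This is the self-correction argument of Kaufman and Sudan [KS07], in our notation.

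Since $S$ characterizes degree $d$, the space $V_S$ does not contain every function. So its members satisfy a common non-trivial linear relation on $S$. After numbering the points of $S$ suitably as $\alpha_0,\dots,\alpha_{k-1}$, we can write this relation as $v(\alpha_0)=\sum_{i=1}^{k-1}\lambda_iv(\alpha_i)$ for all $v\in V_S$. Let $\beta_i=\alpha_i-\alpha_0$, which is non-zero for $i\geq1$.

Suppose the test rejects $f$ with probability $\rho$. If $\rho\ge1/(3k^2)$ there is nothing to prove, so assume $\rho<1/(3k^2)$. For $x\in\mathbb{F}_q^n$ and $A\in\mathbb{F}_q^{n\times t}$, define

$$\phi(x,A)=\sum_{i=1}^{k-1}\lambda_i f(x+A\beta_i),$$

and let $g(x)$ be a most frequent value of $\phi(x,\cdot)$. We show that $\delta(f,g)\le2\rho$ and $\deg g\le d$. This gives $\rho\ge\delta(f)/2$, which proves the theorem.

*The function $g$ is close to $f$.* For uniform $x$ and $A$, the map $y\mapsto x+A(y-\alpha_0)$ is a uniform affine map. Hence

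$$\Pr_{x,A}[\phi(x,A)\ne f(x)]\le\rho.\tag{3}$$

Whenever $g(x)\ne f(x)$, at least half of the matrices $A$ have $\phi(x,A)\neq f(x)$. So $\delta(f,g)\le2\rho$.

*The value $g(x)$ is very frequent.* Fix $x$, and let $A,A'$ be independent and uniform. Each of the pairs $(x+A\beta_i,A')$ and $(x+A'\beta_j,A)$ is uniform. By (3) and a union bound, with probability at least $1-2k\rho$ we have

$$\phi(x,A)=\sum_{i,j}\lambda_i\lambda_jf(x+A\beta_i+A'\beta_j)=\phi(x,A').$$

Two independent samples agree with probability at most that of the most frequent value. Therefore

$$\Pr_A[\phi(x,A)\ne g(x)]\le2k\rho\qquad\text{for every }x.\tag{4}$$

*The function $g$ has degree at most $d$.* Fix an affine map $T:\mathbb{F}_q^t\to\mathbb{F}_q^n$. Let $A(y)=A_0+\sum_{l=1}^t y_lA_l$, where $A_0,\dots,A_t$ are independent uniform $n\times t$ matrices. Each $A(y)$ is a uniform matrix, and each $T_i(y)=T(y)+A(y)\beta_i$ is a uniform affine map. By (4) and the definition of $\rho$, the following both hold except with probability at most $2k^2\rho+k\rho<1$:

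- $g(T(y))=\phi(T(y),A(y))=\sum_i\lambda_if(T_i(y))$ for all $y\in S$;
- $f\circ T_i\in V_S$ for all $1\le i\le k-1$.

For such an outcome, $g\circ T$ agrees on $S$ with a member of $V_S$, so $g\circ T\in V_S$. Since $T$ was arbitrary and $S$ characterizes degree $d$, we conclude that $\deg g\le d$. $\square$

# References

[AKK+05] N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn and D. Ron. Testing Reed-Muller codes. *IEEE Trans. Inform. Theory* 51(11), 2005.

[CMP12] A. Cafure, G. Matera and M. Privitelli. Singularities of symmetric hypersurfaces and an application to Reed-Solomon codes. arXiv:1109.2265.

[HSS13] E. Haramaty, A. Shpilka and M. Sudan. Optimal testing of multivariate polynomials over small prime fields. *SIAM J. Comput.* 42(2), 2013.

[JPRZ09] C. S. Jutla, A. C. Patthak, A. Rudra and D. Zuckerman. Testing low-degree polynomials over prime fields. *Random Struct. Algorithms* 35(2), 2009.

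[KR06] T. Kaufman and D. Ron. Testing polynomials over general fields. *SIAM J. Comput.* 36(3), 2006.

[KS07] T. Kaufman and M. Sudan. Algebraic property testing: the role of invariance. ECCC TR07-111, 2007; STOC 2008.

[MZ23] D. Minzer and K. Z. Zheng. Optimal testing of generalized Reed-Muller codes in fewer queries. arXiv:2304.05598, 2023.

[MZ24] D. Minzer and K. Z. Zheng. Adversarial low degree testing. SODA 2024; arXiv:2308.15441.

[RZS13] N. Ron-Zewi and M. Sudan. A new upper bound on the query complexity of testing generalized Reed-Muller codes. *Theory of Computing* 9(25):783–807, 2013. Our numbering refers to arXiv:1204.5467.

[ZW20] J. Zhang and D. Wan. Rational points on complete symmetric hypersurfaces over finite fields. arXiv:2007.11162, 2020.
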